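\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A Square-root Trade-off for Near-feasible Fair Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a fractional allocation in a two-sided market can be rounded when agents demand at most $\omega^*$ units and are grouped along $d$ dimensions. Cembrano, Moraga, and Verdugo gave a sufficient condition on the deviations $\alpha_1,\ldots,\alpha_d$ in group utilities and $\delta$ in resource loads, under which the group deviations grow linearly with $d$. We strengthen their theorem so that deviations of order $\sqrt d$ suffice, with no larger $\delta$, and so that the total load changes by less than $\omega^*$. When only increases in the loads are restricted, as is the case for capacities, we determine the whole trade-off up to a universal factor in $\alpha$: The condition $C(\sum_\ell\alpha_\ell^{-2})^{1/2}+\omega^*/\delta\le 1$ is sufficient for $C=1000$ and necessary for $C=1/100$. For example, one extra seat per school allows group deviations of the optimal order $\sqrt d$. Our algorithm is deterministic and runs in polynomial time. It rests on a version of the Koml\'os theorem for iterative rounding procedures that leave only an $\varepsilon$ fraction of the dimensions free, with optimal error $O(1/\varepsilon)$.
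\end{abstract}

\section{Introduction}

Seats in schools, positions in hospitals, and seats in a parliament cannot be divided. The fairness and stability requirements placed on these markets, however, can often be met only by fractional allocations. A common remedy is to compute a fractional allocation first and then round it, accepting small deviations from the capacities and from the utility promised to each group of agents. A policy designer then needs to know how much of one deviation must be accepted to keep the other small.

Cembrano, Moraga, and Verdugo~\cite{CMV} introduced a general model for this question. Agents demand bundles of at most $\omega^*$ units and belong to at most one group in each of $d$ dimensions. A rounding is an $(\alpha,\delta,\Delta)$-approximation if it changes the utility of each group in dimension $\ell$ by less than $\alpha_\ell$ times the largest utility of a member, the load of each resource by less than $\delta$, and the total load by less than $\omega^*\Delta$. For arbitrary fractional allocations, their main theorem gives an $(\alpha,\delta,2)$-approximation whenever
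\begin{equation}\label{eq:old}
\sum_{\ell=1}^d\frac{2}{\alpha_\ell+1}+\frac{2\omega^*}{\delta+1}\le 1 .
\end{equation}
If all dimensions are treated alike, this requires $\alpha_\ell\ge 2d$.

The recent proof of the Koml\'os conjecture by Guo, Fang, and Lu~\cite{GFLa} points to $\sqrt d$ as the right order. Applying it to the groups and the resources together, however, multiplies $\delta$ by a constant as well. This loses a main attraction of iterative rounding, namely guarantees such as a single extra seat per school. We show that the two kinds of guarantee can be had at once.

\subsection{Our Contribution and Techniques}

Throughout the paper we write
\[
S(\alpha)=\Big(\sum_{\ell=1}^d\frac1{\alpha_\ell^2}\Big)^{1/2}
\qquad\text{and}\qquad
\Gamma(\alpha)=\min\Big\{\sum_{\ell=1}^d\frac1{\alpha_\ell},\ 1000\,S(\alpha)\Big\}.
\]

\paragraph{A Stronger Rounding Theorem.}
We replace the sum in \eqref{eq:old} by $\Gamma(\alpha)$ and reduce $\Delta$ from $2$ to $1$ (Theorem~\ref{thm:main}). Since $1/\alpha_\ell\le 2/(\alpha_\ell+1)$, this is an improvement for every $d\ge1$. For every $\delta$ allowed by \eqref{eq:old}, it lowers the dependence on $d$ from linear to $\sqrt d$. The applications in~\cite{CMV} restrict only the \emph{increase} in the load of each resource. For this requirement we show that the weaker condition
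\[
\Gamma(\alpha)+\frac{\omega^*}{\delta}\le 1
\]
is enough.

\paragraph{A Matching Lower Bound.}
For all values of the parameters, such a guarantee is possible only if $S(\alpha)/100+\omega^*/\delta\le1$ (Theorem~\ref{thm:lower}). The resource term is therefore exact, and the group term is correct up to a universal constant. In particular, the best common value of the $\alpha_\ell$ is $\Theta\big(\sqrt d\cdot\delta/(\delta-\omega^*)\big)$ if $\delta>\omega^*$, and no finite value works otherwise. When decreases in the loads are restricted too, our result is tight in the same sense for $\omega^*=1$, and up to a further factor of two in $\delta$ in general. We show that the one-sided condition does not suffice in that case (Proposition~\ref{prop:twosided}), but we do not determine the exact coefficient of $\omega^*$.

\paragraph{Balancing Inside Iterative Rounding.}
When $\delta$ is close to its smallest value, the equations that protect the resources use up almost all degrees of freedom. We prove that if a rounding procedure always leaves an $\varepsilon$ fraction of the dimensions free, then it can be steered so that any given matrix with columns of Euclidean norm at most one incurs error $O(1/\varepsilon)$ (Theorem~\ref{thm:steer}). The proof adapts the spectral algorithm of Guo, Fang, and Lu~\cite{GFLb}, which is analyzed there with the whole space available. The optimal dependence on $\varepsilon$ is what makes our upper and lower bounds match as $\delta$ approaches $\omega^*$.

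\subsection{Further Related Work}

Releasing a constraint once it has few fractional variables is an idea of Beck and Fiala~\cite{BF}. Kir\'aly, Lau, and Singh~\cite{KLS} used it to round matroid bases when each element lies in at most $k$ side constraints, with violation $2k-1$ for two-sided and $k-1$ for one-sided constraints. See~\cite{BLRT} for a weighted generalization and~\cite{NPV} for bundles in markets. Our count of the resource constraints follows this line of work, whose bounds are linear in the number of constraints per element. Bansal~\cite{Ban} combined concentration bounds with iterative rounding procedures that leave a constant fraction of the dimensions free. Theorem~\ref{thm:steer} uses his hypothesis, but bounds all rows simultaneously, with no dependence on their number.

The Koml\'os theorem~\cite{GFLa} now has an elementary proof~\cite{KL} and polynomial-time algorithms~\cite{GFLb,Li,AS}, which build on~\cite{BJ,GK}. Ercan~\cite{Erc} obtained versions that preserve marginals and certain exact constraints. Together with binary rounding~\cite{LSV}, these results give group deviations $O(\sqrt d)$ once $\delta$ is a sufficiently large multiple of the Euclidean norm of a bundle. Part (iii) of Theorem~\ref{thm:main} is of this kind and is included for completeness. Our contribution lies in parts (i) and (ii).

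Group fairness in school allocation was studied in~\cite{PRT,SMNS}. For a single partition into groups, Balasubramanian, Kalyanasundaram, and Velauthapillai~\cite{BKV} respect the capacities of a bipartite $b$-matching exactly, with a logarithmic loss per group, when agents may be left unassigned.

\section{Multidimensional Capacitated Resource Allocation}

We use the model of~\cite{CMV}. Let $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, and $[n]=\{1,\ldots,n\}$. An instance $\mathcal I=(A,A',R,G,\omega,c)$ of \emph{multidimensional capacitated resource allocation} (MCRA) has the following parts.
\begin{enumerate}[label=(\Roman*)]
\item \textbf{Agents, resources, and groups.} There are finite sets $A$ of agents and $R$ of resources, and a set $A'\subseteq A$ of binding agents. For each $\ell\in[d]$, where $d\ge1$, there are pairwise disjoint groups $G_{\ell,1},\ldots,G_{\ell,k_\ell}\subseteq A$.
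\item \textbf{Demands and capacities.} Agent $a$ has demand $\omega_a\in\NN$, and $\omega^*=\max_a\omega_a$. Its set of bundles $\mathcal T_a$ consists of all $q\colon R\to\NN_0$ with $\sum_rq(r)=\omega_a$. Resource $r$ has capacity $c(r)\in\NN$.
\end{enumerate}
For values $x(a,q)\in[0,1]$, where $a\in A$ and $q\in\mathcal T_a$, the \emph{load} of $r$ is $L_r(x)=\sum_{a,q}q(r)x(a,q)$ and the \emph{total load} is $L(x)=\sum_rL_r(x)$. The \emph{agent constraints} require $\sum_qx(a,q)\le1$ for every $a$, with equality for $a\in A'$. We call $x$ a \emph{fractional resource allocation} if it satisfies them and $L_r(x)\le c(r)$ for every $r$. A \emph{rounding} of $x$ is a $\{0,1\}$-valued $y$ that satisfies the agent constraints and agrees with $x$ wherever $x$ is integral.

\subsection{Utilities and Near-feasible Allocations}

Given utilities $u_a\colon\mathcal T_a\to\RR_+$, let $U_{\ell,i}(x)=\sum_{a\in G_{\ell,i}}\sum_qu_a(q)x(a,q)$, and let $U^*_{\ell,i}$ be the largest value $u_a(q)$ with $a\in G_{\ell,i}$. Groups with $U^*_{\ell,i}=0$ never deviate and are ignored. A rounding $y$ is an \emph{$(\alpha,\delta,\Delta)$-approximation} of $x$ if
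\begin{align}
|U_{\ell,i}(y)-U_{\ell,i}(x)|&<\alpha_\ell\, U^*_{\ell,i}&&\text{for every }\ell\in[d],\ i\in[k_\ell],\label{eq:groups}\\
|L_r(y)-L_r(x)|&<\delta&&\text{for every }r\in R,\label{eq:resources}\\
|L(y)-L(x)|&<\omega^*\Delta.\label{eq:total}
\end{align}
We call $y$ an \emph{upper $(\alpha,\delta,\Delta)$-approximation} if this holds with \eqref{eq:resources} weakened to $L_r(y)-L_r(x)<\delta$. Inequalities \eqref{eq:groups} and \eqref{eq:total} remain two-sided. Under either notion, $y$ exceeds no capacity by more than $\delta-1$.

\section{A Rounding Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $x$ be a fractional resource allocation for an instance of MCRA with utilities $u$, and let $\alpha\in\NN^d$ and $\delta\in\NN$. Let $\psi=1$ if some agent has two or more bundles in the support of $x$, and $\psi=0$ otherwise. Let $\nu$ bound the Euclidean norms of the bundles in the support of $x$.
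\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\Gamma(\alpha)+\frac{(1+\psi)\omega^*}{\delta+1}\le1$, then $x$ has an $(\alpha,\delta,1)$-approximation.
\item If $\Gamma(\alpha)+\frac{\omega^*}{\delta}\le1$, then $x$ has an upper $(\alpha,\delta,1)$-approximation.
\item If $1000\,\big(S(\alpha)^2+\nu^2/\delta^2\big)^{1/2}\le1$, then $x$ has an $(\alpha,\delta,1)$-approximation.
\end{enumerate}
For rational data, these roundings can be found in deterministic polynomial time.
\end{theorem}

Part (i) covers every pair $(\alpha,\delta)$ satisfying \eqref{eq:old}. For $\psi=0$, the theorem in~\cite{CMV} has a second variant, with $\sum_\ell1/(\alpha_\ell+1)$ in place of $\Gamma(\alpha)$. For small $d$, that variant can save one unit in each $\alpha_\ell$ over ours, at the price of a larger $\Delta$.

The groups will be handled by the following result, which we prove in Section~\ref{sec:steer}. For $z\in[0,1]^N$, let $F(z)$ be its set of fractional coordinates. The \emph{$\varepsilon$-game} starts at a point $z^0\in[0,1]^N$ and lasts at most $N$ rounds. In each round, an adversary sees the current point $z$, with $F(z)\ne\emptyset$, and presents a polytope $P\subseteq[0,1]^N$ that has $z$ in its relative interior and satisfies $\dim P\ge\varepsilon|F(z)|$. The player must then move $z$ to the relative boundary of $P$.

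\begin{theorem}\label{thm:steer}
Let $\varepsilon\in(0,1]$, and let $B\in\RR^{m\times N}$ have columns of Euclidean norm at most one. The player has a strategy in the $\varepsilon$-game that guarantees $\|B(z-z^0)\|_\infty<230/\varepsilon$ after every round. If the data are rational and each $P$ is given as $(z+W)\cap[0,1]^N$ for a rational subspace $W$, the total running time is polynomial in $1/\varepsilon$ and the encoding length of $B$, $z^0$, $\varepsilon$, and the subspaces.
\end{theorem}

The order $1/\varepsilon$ is optimal. Take $N=\lfloor1/\varepsilon\rfloor$, a single row of ones, $z^0=\frac12\one$, and the main diagonal of the cube as $P$. Both possible moves give error $N/2$.

We now set up the algorithm for Theorem~\ref{thm:main}. Give every agent $a$ a \emph{null option} $\varnothing$, which uses no resources, has utility zero, and has value $x(a,\varnothing)=1-\sum_qx(a,q)$. Let $N$ be the number of options, null or not, with positive value in $x$, and discard the others. We maintain a point $z\in[0,1]^N$ in which the options of each agent sum to one. If such a point is integral, it is a rounding of $x$.

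An option is \emph{live} if its value is fractional, and an agent is live if it has a live option. Let $f$ be the number of live options, and let $n$ be $f$ minus the number of live agents. A live agent has at least two live options, so there are at most $n$ live agents, and $f\le2n$. Let $\Pi(z)$ be the set of points of $[0,1]^N$ that agree with $z$ on the options that are not live and in which the options of each agent sum to one. This polytope has dimension $n$. For each resource, define
\[
\mu_r=\sum_{(a,q)\text{ live}}q(r)\qquad\text{and}\qquad\mu_r^+=\sum_{(a,q)\text{ live}}q(r)\,(1-z(a,q)).
\]
In part (i), we call $r$ \emph{guarded} if $\mu_r\ge\delta+1$, and we set $\rho=(1+\psi)\omega^*/(\delta+1)$. In part (ii), we call $r$ guarded if $\mu_r^+\ge\delta$, and we set $\rho=\omega^*/\delta$. In both parts, $\gamma=1-\rho$ satisfies $\gamma\ge\Gamma(\alpha)>0$.

If $\sum_\ell1/\alpha_\ell\le\gamma$, we are in the \emph{linear regime}, and a group $G_{\ell,i}$ is guarded if it has at least $\alpha_\ell+1$ live agents. Otherwise $1000\,S(\alpha)\le\gamma$, and we are in the \emph{quadratic regime}. Here no group is guarded. Instead, we form a matrix $B$ with one row per group, whose entry for $G_{\ell,i}$ and an option $(a,q)$ is
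\begin{equation}\label{eq:B}
\frac{1000}{\gamma}\cdot\frac{u_a(q)}{\alpha_\ell\, U^*_{\ell,i}}\quad\text{if }a\in G_{\ell,i},\qquad\text{and }0\text{ otherwise}.
\end{equation}
Its columns have norm at most $1000\,S(\alpha)/\gamma\le1$.

Let $W(z)$ be the space of directions within $\Pi(z)$ that preserve the load of every guarded resource and the utility of every guarded group. Let $W_0(z)\subseteq W(z)$ consist of the directions that also preserve $L$.

\paragraph{Algorithm 1.} Start from $z=x$, and recompute the objects above after every move.
\begin{enumerate}
\item In the quadratic regime, and while $n\ge2/\gamma$, present $(z+W_0(z))\cap[0,1]^N$ to the strategy of Theorem~\ref{thm:steer} for $B$ and $\varepsilon=\gamma/4$, and move as it prescribes.
\item While $n\ge1$, choose a nonzero direction and follow it until a live option becomes integral. If $W_0(z)\ne\{0\}$, choose it in $W_0(z)$. Otherwise choose $h\in W(z)$, with its sign such that $L(h)\cdot(L(z)-L(x))\le0$.
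\end{enumerate}

The next lemma shows that there is always room to move. It also shows that when there is too little room to preserve the total load, one move cannot change that load by much.

\begin{lemma}\label{lem:count}
Suppose $n\ge1$, and let $g_R$ and $g_G$ be the numbers of guarded resources and groups.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $g_R\le\rho n$ and $g_G\le\gamma(n-1)$.
\item If $g_R\ge\rho(n-1)$, then $|L(z')-L(z)|<\omega^*$ for every $z'\in\Pi(z)$ with $z'-z\in W(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If dimension $\ell$ has $g\ge1$ guarded groups, then $n\ge g(\alpha_\ell+1)\ge g\alpha_\ell+1$. Hence $g_G\le(n-1)\sum_\ell1/\alpha_\ell\le\gamma(n-1)$ in the linear regime, and $g_G=0$ in the quadratic one. If no null option is live, then $L$ is constant on $\Pi(z)$. In proving (b), we may thus assume that some null option is live.

Consider part (i). At most $(1+\psi)n$ non-null options are live, because for $\psi=0$ each live agent has exactly one. Thus $(\delta+1)g_R\le\sum_r\mu_r\le(1+\psi)\omega^*n$, which proves (a). If some null option is live, then at most $(1+\psi)(n-1)+1$ non-null options are live. Under the hypothesis of (b), the guarded resources contribute at least $(1+\psi)\omega^*(n-1)$ to $\sum_r\mu_r$, so the others contribute at most $\omega^*$. Every live option moves by less than one, and (b) follows.

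Consider part (ii). Let $\pi$ be the sum of $1-z(a,\varnothing)$ over the live null options. The sum of $1-z(a,q)$ over all live options equals $n$, so
\[
\delta\, g_R\le\sum_r\mu_r^+\le\omega^*(n-\pi).
\]
This proves (a). In (b) we have $\pi>0$, and the guarded resources contribute at least $\omega^*(n-1)$ to the middle sum. The others therefore contribute at most $\omega^*(1-\pi)$. This gives $\pi\le1$ and $L(z')-L(z)<\omega^*$. If $\pi=1$, no live option uses an unguarded resource, so $L(z')=L(z)$. If $\pi<1$, note that only agents with a live null option can lower the total load, and that they currently contribute at most $\omega^*\pi$ to it. Hence $L(z)-L(z')<\omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with parts (i) and (ii), and first check that Algorithm~1 is well defined. In Step~1, Lemma~\ref{lem:count}(a) gives
\[
\dim W_0(z)\ge n-\rho n-1\ge\gamma n/2\ge\gamma f/4,
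\]
so the polytope is a legal move of the adversary. In Step~2 we have $g_R+g_G\le n-\gamma<n$, so $W(z)\ne\{0\}$. Every move stays in $\Pi(z)$ and makes a live option integral. After at most $N$ moves we therefore reach a rounding $y$. Step~1 is used only if $1/\varepsilon\le2N$, so the running time is polynomial.

\emph{Total load.} We claim that $|L(z)-L(x)|<\omega^*$ throughout. The total load changes only in Step~2, and only if $W_0(z)=\{0\}$. In that case $\dim W(z)=1$, so $g_R+g_G\ge n-1$, and Lemma~\ref{lem:count}(a) gives $g_R\ge\rho(n-1)$. By Lemma~\ref{lem:count}(b), the move changes $L$ by less than $\omega^*$. The change and the current deviation do not have the same sign, so the claim is maintained. This proves \eqref{eq:total} with $\Delta=1$.

\emph{Resources.} Fix $r$, and let $z$ be the first iterate at which $r$ is not guarded. Then $L_r(z)=L_r(x)$ and $y\in\Pi(z)$. In part (i), $\mu_r\le\delta$ and every live option moves by less than one, so $|L_r(y)-L_r(z)|<\delta$. In part (ii), $L_r(y)-L_r(z)\le\mu_r^+<\delta$.

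\emph{Groups.} Suppose that $a\in G_{\ell,i}$ is live at $z$ and finally receives option $q$. Then $z(a,q)>0$, and its utility changes by at most $(1-z(a,q))U^*_{\ell,i}<U^*_{\ell,i}$ between $z$ and $y$. In the linear regime, the utility of $G_{\ell,i}$ is preserved until at most $\alpha_\ell$ of its agents are live, which gives \eqref{eq:groups}. In the quadratic regime, Step~1 ends with $\|B(z-x)\|_\infty<920/\gamma$. By \eqref{eq:B}, the deviation of $G_{\ell,i}$ is then less than $0.92\,\alpha_\ell U^*_{\ell,i}$. Fewer than $2/\gamma$ agents are still live, and $2/\gamma\le0.002\,\alpha_\ell$ because $1000/\alpha_\ell\le1000\,S(\alpha)\le\gamma$. Again \eqref{eq:groups} follows.

For part (iii), set $\gamma=1$, guard nothing, and append to $B$ a row with entries $1000\,q(r)/\delta$ for every resource $r$. The columns still have norm at most one, and $\dim W_0(z)\ge n-1\ge f/4$ while $n\ge2$. Step~1 ends with $L(z)=L(x)$, with at most one live agent, and with the deviations in \eqref{eq:groups} and \eqref{eq:resources} below $0.92$ times their bounds. Give that agent any live option. This changes the total load by less than $\omega^*$, each load by at most $\nu\le\delta/1000$, and each $U_{\ell,i}$ by at most $U^*_{\ell,i}\le\alpha_\ell U^*_{\ell,i}/1000$.
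\end{proof}

\subsection{Balancing Inside Prescribed Polytopes}\label{sec:steer}

We now prove Theorem~\ref{thm:steer}. Its architecture is that of Guo, Fang, and Lu~\cite{GFLb}. We take from them the classification of rows, the removal of dominant entries, the Gram matrix with its two correction terms, the form of the potential, and the plan of the curvature estimate. We use inverse-power weights in place of their exponential ones, and a slack that pays for its own removed entries. With these choices, a single parameter makes all the auxiliary constraints fit inside the adversary's subspace. Set
\[
t=2/\sqrt\varepsilon\ge2,\qquad K=57.5\,t^2=230/\varepsilon,\qquad\eta=1/(4N).
\]

\paragraph{Rows and slacks.}
Let $v_1,\ldots,v_{2m}$ be the rows of $B$ and of $-B$. It suffices to keep $v_i\cdot(z-z^0)<K$ for all $i$. We maintain a set $F$, which equals $F(z)$ at the start of each round. Each row has a set $T_i\subseteq F$ of tracked coordinates, initially $F(z^0)$, and an offset $o_i$, initially zero. Let $b_i\in\RR^F$ have entries $v_{ij}^2$ for $j\in T_i$ and zero elsewhere, and let $\sigma_i=(\sum_jb_{ij})^{1/2}$. Row $i$ is \emph{large} if $\sigma_i>t$, \emph{medium} if $0<\sigma_i\le t$, and \emph{finished} if $\sigma_i=0$. Define
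\begin{gather*}
e_i(z)=o_i+\sum_{j\in T_i}v_{ij}(z_j-z_j^0),\qquad
E_i(z)=\sigma_i+\frac1{\sigma_i}\sum_{j\in T_i}v_{ij}^2z_j(1-z_j),\\
s_i(z)=K-e_i(z)-6t\,E_i(z),
\end{gather*}
with $E_i=0$ for finished rows. We call $s_i$ the \emph{slack} of row $i$. On the cube, $0\le E_i\le\frac54\sigma_i$. A state is \emph{valid} if $e_i=0$ for all large rows and $s_i>0$ for all other rows.

At the start and after every round we perform a \emph{cleanup}. First, for each $j\in F$ with $z_j$ integral, we remove $j$ from every $T_i$ containing it, add $v_{ij}(z_j-z^0_j)$ to the corresponding $o_i$, and remove $j$ from $F$. Second, while some medium row has a \emph{dominant} entry, meaning $j\in T_i$ with $|v_{ij}|>\sigma_i/(2t)$, we remove $j$ from $T_i$ and add $v_{ij}(z_j-z_j^0)+|v_{ij}|$ to $o_i$. The extra term covers any later movement of $z_j$. Hence $v_i\cdot(z-z^0)\le e_i(z)$ at all times, and \emph{every valid state satisfies the bound of Theorem~\ref{thm:steer}}.

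Large rows have $T_i=F$. After a cleanup, every medium row satisfies, for all $j\in F$ and at all points of the cube,
\begin{equation}\label{eq:spread}
b_{ij}\le\frac{\sigma_i^2}{4t^2},\qquad(\partial_js_i)^2\le16\,b_{ij},\qquad\nabla^2s_i=\frac{12t}{\sigma_i}\diag(b_i).
\end{equation}
The middle bound holds because $\partial_js_i=-v_{ij}-6t\,v_{ij}^2(1-2z_j)/\sigma_i$ for $j\in T_i$.

\paragraph{The potential.}
In a valid state, give each medium row the weight $w_i=t^{-2}(50t^2/s_i)^4$, and define the $F\times F$ matrix
\[
M=M_0+\sum_{i\text{ medium}}w_i\,b_ib_i^\top,\qquad\text{where}\qquad M_0=\eta\one\one^\top+\sum_{i\text{ large}}\diag(b_i).
\]
Since $\sum_ib_{ij}\le2$ for each $j$, we have $0\preceq M_0\preceq\frac94I$. Let $\lambda$ be the largest eigenvalue of $M$, with $\lambda=0$ if $F=\emptyset$, and let
\[
\Phi=\max\{\lambda-9,0\}^4-\eta\|z\|_2^2 .
\]
Then $\Phi\ge-1/4$, and $\Phi\le1/4$ implies $\lambda<10$.

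As in~\cite{GFLb}, $\lambda$ exceeds all other eigenvalues by at least $\eta$. Indeed, $M_1=M-\eta\one\one^\top$ has nonnegative entries, so it has a nonnegative unit top eigenvector. Testing $M$ on this vector gives $\lambda\ge\lambda_{\max}(M_1)+\eta$. By interlacing, the second eigenvalue of $M$ is at most $\lambda_{\max}(M_1)$. In particular, $\lambda$ is a smooth function of $z$ between cleanups.

\begin{lemma}\label{lem:cleanup}
The initial state is valid and has $\Phi\le0$. A cleanup preserves validity and does not increase $\Phi$.
\end{lemma}

\begin{proof}
A medium row with $e_i=0$ has $s_i\ge K-7.5t^2=50t^2$, so $w_i\le t^{-2}$. By Cauchy--Schwarz, such a row satisfies
\begin{equation}\label{eq:fresh}
w_i\,b_ib_i^\top\preceq w_i\sigma_i^2\diag(b_i)\preceq\diag(b_i).
\end{equation}
Thus the initial state is valid and has $\lambda\le9/4$.

Now consider the removal of one coordinate $j$ from one set $T_i$. If row $i$ is large, then $e_i$ remains zero. Its term in $M$ does not increase in the semidefinite order, by \eqref{eq:fresh} if the row becomes medium. If row $i$ is finished, nothing changes.

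Suppose row $i$ is medium. Mark the values after the removal with a tilde, and let $\tilde V=\sum_{k\in\tilde T_i}v_{ik}^2z_k(1-z_k)\le\tilde\sigma_i^2/4$. If $\tilde\sigma_i>0$, then
\[
E_i-\tilde E_i\ge(\sigma_i-\tilde\sigma_i)\Big(1-\frac{\tilde V}{\sigma_i\tilde\sigma_i}\Big)\ge\frac34(\sigma_i-\tilde\sigma_i)\ge\frac{3v_{ij}^2}{8\sigma_i}.
\]
The final bound also holds if $\tilde\sigma_i=0$, since $E_i\ge\sigma_i$. Removing an integral coordinate leaves $e_i$ unchanged. Removing a dominant entry raises $e_i$ by $|v_{ij}|$ and lowers $6tE_i$ by at least $\frac98|v_{ij}|$. In both cases $s_i$ does not decrease, so no entry of $M$ increases. As $M$ has nonnegative entries, $\lambda$ does not increase. Finally, shrinking $F$ replaces $M$ by a principal submatrix, which does not increase $\lambda$ either.
\end{proof}

Fix a round with polytope $P$, and let $f=|F|$. Since $z$ is in the relative interior of $P$, the direction space of $P$ lies in $\RR^F$. Its dimension is at least $\varepsilon f=4f/t^2$. Let $W'$ consist of the directions of $P$ that are orthogonal to all large rows. Fewer than $f/t^2$ rows of $B$ are large, because the values $\sigma_i^2$ over the rows of $B$ sum to at most $f$. The large rows of $-B$ give the same equations. Hence $\dim W'>3f/t^2$. Below, primes on functions denote derivatives in a direction $h\in W'$, with $F$, $T_i$, and $o_i$ held fixed.

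\begin{lemma}\label{lem:curvature}
In a valid state that satisfies \eqref{eq:spread} and $\lambda\le10$, there is a unit vector $h\in W'$ with $\Phi''\le-2\eta$.
\end{lemma}

\begin{proof}
If $\lambda\le9$, every unit vector of $W'$ works. Suppose $\lambda>9$. It suffices to find a nonzero $h\in W'$ with $\lambda'=0$ and $\lambda''\le0$. All sums below range over medium rows. Let $Y$ have rows $\sqrt{w_i}\,b_i^\top$, so that $M=M_0+Y^\top Y$ and $\|Y\|^2\le\lambda$. Then
\begin{equation}\label{eq:mass}
\sum_iw_i\sigma_i^4=\|Y\one\|_2^2\le\lambda f.
\end{equation}
Let $p$ be a unit top eigenvector of $M$, and let $\xi=Yp$. We place three requirements on $h$.

First, call a medium row \emph{critical} if $s_i<28t\sigma_i$. A critical row has $w_i\sigma_i^4>(50/28)^4t^2>10t^2$, so by \eqref{eq:mass} there are at most $f/t^2$ of them. We require $s_i'=0$ for each.

Second, \eqref{eq:spread} and \eqref{eq:mass} give
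\[
\operatorname{tr}(Y^\top Y)=\sum_iw_i\|b_i\|_2^2\le\frac1{4t^2}\sum_iw_i\sigma_i^4\le\frac{\lambda f}{4t^2}.
\]
So at most $f/t^2$ eigenvalues of $Y^\top Y$ exceed $\lambda/4$. Since $M_0\preceq\frac\lambda4I$, at most $f/t^2$ eigenvalues of $M$ exceed $\lambda/2$. We require $M'p$, which is linear in $h$, to be orthogonal to the corresponding eigenvectors. These include $p$, so $\lambda'=p^\top M'p=0$.

The first two requirements leave a subspace of dimension greater than $f/t^2$. For the third, let
\[
Q=\sum_{i\text{ not critical}}\frac{\xi_i^2}{s_i^2}\,\nabla s_i\nabla s_i^\top\qquad\text{and}\qquad D=\sum_{i\text{ not critical}}\frac{\xi_i^2}{s_i^2}\diag(b_i).
\]
By \eqref{eq:spread}, $Q_{jj}\le16D_{jj}$. Both matrices vanish on the coordinates with $D_{jj}=0$. On the other coordinates, $D^{-1/2}QD^{-1/2}$ is positive semidefinite with trace at most $16f$, so at most $f/t^2$ of its eigenvalues exceed $16t^2$. Hence $Q-16t^2D$ has at most $f/t^2$ positive eigenvalues. Our subspace therefore contains a vector $h\ne0$ with
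\begin{equation}\label{eq:QD}
h^\top Qh\le16t^2\,h^\top Dh.
\end{equation}

It remains to bound $\lambda''$ for this $h$. Put $\zeta_i=s_i'/s_i$, so that $w_i'=-4w_i\zeta_i$ and $w_i''=w_i(20\zeta_i^2-4s_i''/s_i)$. By the first requirement, $\sum_i\xi_i^2\zeta_i^2=h^\top Qh$. Since $M'p=-4Y^\top(\xi_i\zeta_i)_i$, we get $\|M'p\|_2^2\le16\lambda\,h^\top Qh$. Let $(\lambda_k,p_k)$ be the other orthonormal eigenpairs of $M$. The perturbation formula for a simple eigenvalue and the second requirement give
\[
\lambda''=p^\top M''p+2\sum_k\frac{(p_k^\top M'p)^2}{\lambda-\lambda_k}
\le p^\top M''p+\frac4\lambda\|M'p\|_2^2
\le84\,h^\top Qh-4\sum_i\xi_i^2\frac{s_i''}{s_i}.
\]
Every $s_i''$ is nonnegative. If row $i$ is not critical, then $1/\sigma_i\ge28t/s_i$, so \eqref{eq:spread} gives $s_i''/s_i\ge336t^2\sum_jb_{ij}h_j^2/s_i^2$. Thus $\lambda''\le84\,h^\top Qh-1344t^2\,h^\top Dh$. Since $84\cdot16=1344$, this is nonpositive by \eqref{eq:QD}.
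\end{proof}

To take steps of positive length we need a routine estimate, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:smooth}
There is a number $H\ge1$, polynomial in $N$, $m$, and $t$, with the following property. Under the hypotheses of Lemma~\ref{lem:curvature}, on the ball of radius $1/H$ around $z$ in $z+\RR^F$, the slacks of medium rows are positive and the first three derivatives of $\Phi$ in unit directions are at most $H$ in absolute value.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:steer}]
Let $\tau$ be the largest power of two not exceeding $\eta/H$. We maintain a valid state in which $\Phi$ is at most $\eta$ times the number of completed rounds. In particular, $\Phi\le1/4$ and $\lambda<10$. By Lemma~\ref{lem:cleanup}, this holds after the initial cleanup.

Within a round, the player repeats the following step. Choose $h\in W'$ with
\begin{equation}\label{eq:direction}
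\|h\|_2\le1,\qquad\Phi'\le\eta\tau/6,\qquad\Phi''\le-\eta.
\end{equation}
The vector from Lemma~\ref{lem:curvature} or its negative qualifies. Move to $z+\theta h$, where $\theta\le\tau$ is as large as $P$ allows. If this point is on the relative boundary of $P$, end the round and perform a cleanup.

The new state is valid, because $h$ is orthogonal to the large rows and the slacks stay positive by Lemma~\ref{lem:smooth}. Taylor's theorem gives
\[
\Phi(z+\theta h)-\Phi(z)\le\frac{\eta\tau\theta}6-\frac{\eta\theta^2}2+\frac{H\theta^3}6\le\frac{\eta\tau\theta}6-\frac{\eta\theta^2}3.
\]
The last step of a round raises $\Phi$ by at most $\eta$. Every other step has $\theta=\tau$ and lowers $\Phi$ by at least $\eta\tau^2/6$. With Lemma~\ref{lem:cleanup}, this maintains the invariant. As $\Phi\ge-1/4$, there are at most $N+3/(\eta\tau^2)$ steps in total, so every round ends. Validity gives the claimed bound. Appendix~\ref{app} shows how to perform the steps in polynomial time.
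\end{proof}

\section{Lower Bounds}

We now show that only the constant in the group term of Theorem~\ref{thm:main}(ii) can be improved.

\begin{theorem}\label{thm:lower}
Let $\alpha\in\NN^d$ and $\omega^*,\delta\in\NN$ satisfy $S(\alpha)/100+\omega^*/\delta>1$. Then there are an instance of MCRA with $d$ dimensions and maximum demand $\omega^*$, utilities in $\{0,1\}$, and a fractional resource allocation that has no upper $(\alpha,\delta,\Delta)$-approximation for any $\Delta$.
\end{theorem}

The construction has two ingredients. Tight resources force long chains of agents to be rounded in the same direction, in the spirit of the cyclic examples in~\cite{PRT,CMV}. The groups then prevent different chains from canceling each other. For the latter we extend the classical Hadamard lower bound to unequal $\alpha_\ell$ by using a Walsh wavelet packet basis~\cite{CW}.

\begin{lemma}\label{lem:walsh}
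For every $\alpha\in\NN^d$ there are a finite set $V\neq\emptyset$ and partitions $\mathcal P_1,\ldots,\mathcal P_d$ of $V$ with the following property. If $X\in\RR^V$ satisfies $|\sum_{v\in C}X_v|<\alpha_\ell$ for all $\ell\in[d]$ and $C\in\mathcal P_\ell$, then $\|X\|_2^2<8|V|/S(\alpha)^2$.
\end{lemma}

\begin{proof}
Write $S=S(\alpha)$. Since $\alpha_\ell S\ge1$, there are $m_\ell\in\NN_0$ with $2^{m_\ell}\le\alpha_\ell^2S^2<2^{m_\ell+1}$. Then $\sum_\ell2^{-m_\ell}\ge1$. Order the dimensions so that $m_1\le\cdots\le m_d$. Each partial sum is a multiple of the next term, so $\sum_{\ell\le d'}2^{-m_\ell}=1$ for some $d'$. By Kraft's theorem there are words $w_\ell\in\{0,1\}^{m_\ell}$, for $\ell\le d'$, none of which is a prefix of another.

Let $m=m_{d'}$ and $V=\{0,1\}^m$. For $\ell\le d'$ and $s\in\{0,1\}^{m-m_\ell}$, let $\phi_{\ell,s}\in\RR^V$ take the value $(-1)^{w_\ell\cdot p}$ at the word $(p,s)$, for each $p\in\{0,1\}^{m_\ell}$, and the value zero elsewhere. For fixed $\ell$, the supports of these vectors partition $V$. If $\ell<\ell'$, then on the support of $\phi_{\ell,s}$ the vector $\phi_{\ell',s'}$ is either zero or $\pm(-1)^{w\cdot p}$, where $w\ne w_\ell$ is the prefix of $w_{\ell'}$ of length $m_\ell$. The vectors are thus pairwise orthogonal. There are $\sum_{\ell\le d'}2^{m-m_\ell}=|V|$ of them, so they form a basis.

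For $\ell\le d'$, let $\mathcal P_\ell$ consist of the nonempty sets $\{\phi_{\ell,s}=1\}$ and $\{\phi_{\ell,s}=-1\}$. For $\ell>d'$, let $\mathcal P_\ell=\{V\}$. The hypothesis gives $|\phi_{\ell,s}\cdot X|<2\alpha_\ell$, and hence
\[
\|X\|_2^2=\sum_{\ell,s}\frac{(\phi_{\ell,s}\cdot X)^2}{2^{m_\ell}}<|V|\max_{\ell}\frac{4\alpha_\ell^2}{2^{m_\ell}}<\frac{8|V|}{S^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S=S(\alpha)$ and $\gamma=1-\omega^*/\delta$, so that $S>100\gamma$. We first choose $k\in\NN$ such that
\begin{equation}\label{eq:k}
kS\ge16,\qquad\text{and either } k=1\text{ or }\gamma\le\frac1{2k+2}.
\end{equation}
If $\gamma\le0$, any large $k$ works. If $0<\gamma\le1/4$, take $k=\lfloor1/(2\gamma)\rfloor-1$, which is at least $1/(6\gamma)$. If $\gamma>1/4$, take $k=1$.

Let $V$ and $\mathcal P_\ell$ be as in Lemma~\ref{lem:walsh}. For each $v\in V$, create binding agents $a_{v,1},\ldots,a_{v,2k}$ with demand $\omega^*$ and resources $r_{v,0},\ldots,r_{v,2k}$ with capacity $\omega^*$. The \emph{left} bundle of $a_{v,j}$ consists of $\omega^*$ units of $r_{v,j-1}$, and its \emph{right} bundle consists of $\omega^*$ units of $r_{v,j}$. The right bundle has utility one, and all other bundles have utility zero. Let $x$ give $a_{v,j}$ a fraction $j/(2k+1)$ of its right bundle and the remaining fraction of its left bundle. Every resource then has load $2k\omega^*/(2k+1)$. Each $C\in\mathcal P_\ell$ yields two groups in dimension $\ell$, namely $\{a_{v,j}:v\in C,\ j\le k\}$ and $\{a_{v,j}:v\in C,\ j>k\}$.

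Suppose $y$ is an upper $(\alpha,\delta,\Delta)$-approximation. Let $X_v$ and $X'_v$ be the changes in the total utility of the first $k$ and the last $k$ agents of $v$. We claim that $\max\{|X_v|,|X'_v|\}\ge k/4$. For $k=1$ this holds because $|X_v|\ge1/3$. Let $k>1$. If $a_{v,j}$ went right and $a_{v,j+1}$ went left, the load of $r_{v,j}$ would grow by $\omega^*(2k+2)/(2k+1)$, which is at least $\delta$ by \eqref{eq:k}. So either the first $k$ agents all go left, or the last $k$ agents all go right. In either case one of $|X_v|$ and $|X'_v|$ equals $\sum_{j\le k}j/(2k+1)\ge k/4$.

By \eqref{eq:groups}, Lemma~\ref{lem:walsh} applies to both $X$ and $X'$. Thus $|V|k^2/16\le\|X\|_2^2+\|X'\|_2^2<16|V|/S^2$, which contradicts $kS\ge16$.
\end{proof}

\paragraph{Two-sided resource deviations.}
Suppose every fractional allocation with maximum demand $\omega^*$ has an $(\alpha,\delta,\Delta)$-approximation. Theorem~\ref{thm:lower} gives $S(\alpha)/100+\omega^*/\delta\le1$, and so Theorem~\ref{thm:main}(i) provides a $(10^5\alpha,2\delta-1,1)$-approximation. For $\omega^*=1$ there is no loss in $\delta$: Here $\delta\ge2$, so $1-\frac2{\delta+1}\ge\frac12(1-\frac1\delta)$, and we obtain a $(2\cdot10^5\alpha,\delta,1)$-approximation. One might hope that the condition of part (ii) always gives the two-sided guarantee. This is false.

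\begin{proposition}\label{prop:twosided}
Let $d=1$ and $\alpha\in\NN$, let $\omega^*$ be even, and let $\delta<5\omega^*/4$. Then some fractional resource allocation has no $(\alpha,\delta,\Delta)$-approximation for any $\Delta$.
\end{proposition}

\begin{proof}
Choose $p\in(0,1)$ with $(5/4-p)\omega^*\ge\delta$. Take $\lceil\alpha/p\rceil$ disjoint copies of the following market, with binding agents $a,a'$ and resources $r,r',r''$ of capacity $2\omega^*$. Agent $a$ receives $\omega^*$ units of $r$ with weight $p$, and $\omega^*$ units of $r'$ with weight $1-p$. Agent $a'$ receives $\omega^*/2$ units of each of $r$ and $r'$ with weight $1/2$, and $\omega^*$ units of $r''$ with weight $1/2$. The first bundle of $a$ has utility one, and all other utilities are zero. All agents form a single group.

The group has fractional utility at least $\alpha$, so by \eqref{eq:groups} agent $a$ receives $r$ in some copy. This changes the load of $r$ by $(1-p)\omega^*$ and that of $r'$ by $-(1-p)\omega^*$. Agent $a'$ changes both loads by the same amount $\pm\omega^*/4$. One of them therefore deviates by $(5/4-p)\omega^*\ge\delta$.
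\end{proof}

\section{Applications}

We revisit the three markets of~\cite[Section~4]{CMV}. Each starts from a suitable fractional allocation, and only the rounding step changes.

\subsection{Group-fairness in Resource Allocation}

Here all agents are binding, and $x$ is a fractional allocation of acceptable bundles that optimizes a fairness objective. Theorem~\ref{thm:main}(ii) with $\delta=\kappa+1$ gives the following.

\begin{corollary}
Let $\kappa\in\NN$ and $\Gamma(\alpha)+\omega^*/(\kappa+1)\le1$. Then every agent can be given an acceptable bundle so that \eqref{eq:groups} holds and no capacity is exceeded by more than $\kappa$.
\end{corollary}

For schools, $\omega^*=1$. One extra seat per school then allows $\alpha_\ell=\min\{2d,\lceil2000\sqrt d\,\rceil\}$, compared with $6d-1$ in~\cite{CMV}. For $d=1$, the pair $(\alpha,\kappa)=(2,1)$ improves on each of the pairs $(2,4)$, $(3,2)$, and $(5,1)$ obtained there.

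\subsection{Stable Matchings with Couples}

Here $\omega^*=2$. By a result of Nguyen and Vohra~\cite{NV}, in the form used in~\cite[Section~4.2]{CMV}, the polytope of fractional allocations has a so-called dominating extreme point $x$, and every rounding $y$ of such a point is stable for the capacities $L_r(y)$. Theorem~\ref{thm:main}(ii) with $\delta=3$ gives the following.

\begin{corollary}
If $\Gamma(\alpha)\le1/3$, then every dominating extreme point has a rounding that is stable in this sense, satisfies \eqref{eq:groups}, exceeds each capacity by at most two, and exceeds the total capacity by at most one.
\end{corollary}

In~\cite{CMV}, an excess of two per resource is available only in the absence of groups. If decreases in the loads must also be bounded, Theorem~\ref{thm:main}(i) changes every load by less than four whenever $\Gamma(\alpha)\le1/5$.

\subsection{Multidimensional Apportionment}

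Here the agents are potential seats, there is a single resource, all demands and utilities equal one, and $\psi=0$. Every rounding of an optimal solution of the linear program of Cembrano, Correa, and Verdugo is proportional~\cite[Lemma~5]{CCV}. Applying Theorem~\ref{thm:main}(i) with $\alpha+\one$ and a sufficiently large $\delta$ gives the following.

\begin{corollary}
Let $\alpha\in\NN_0^d$ satisfy $\Gamma(\alpha+\one)<1$. Every fractionally feasible instance has a proportional apportionment that fills the house exactly and violates the seat bounds in dimension $\ell$ by at most $\alpha_\ell$.
\end{corollary}

\section{Discussion and Final Remarks}

For one-sided resource deviations, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the attainable parameters up to a universal factor in $\alpha$. We have not optimized this factor. With equal $\alpha_\ell$, the second term of $\Gamma$ is the smaller one only for $d>10^6$, so in markets of practical size the gains come from the first term, from the resource term in part (ii), and from $\Delta=1$. For two-sided deviations and even $\omega^*$, the least $\delta$ compatible with a finite $\alpha$ lies between $5\omega^*/4$ and $2\omega^*$. Its exact value remains open.

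Theorem~\ref{thm:steer} also applies outside markets. Consider the minimal face containing a point $z$ of a matroid base polytope. It is determined by the integral coordinates and a chain of tight rank constraints; see, e.g.,~\cite{KLS}. The chain splits $F(z)$ into blocks with integer sums, each of size at least two, so the face has dimension at least $|F(z)|/2$. Presenting this face in every round turns any fractional basis $x$ into a basis $y$ with $\|B(y-x)\|_\infty<460$. If every element lies in at most $k$ side constraints, the violation is thus $O(\sqrt k)$ rather than $2k-1$, although, unlike in~\cite{KLS}, we do not also control a linear cost.

\appendix
\section{Step Length and Running Time}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
For a medium row, let $\hat s_i=s_i/\sigma_i$ and $\hat b_i=b_i/\sigma_i^2$. Its term in $M$ is $50^4t^6\,\hat s_i^{-4}\,\hat b_i\hat b_i^\top$, and $\|\hat b_i\|_2\le1$. At $z$ we have $50^4t^6\hat s_i^{-4}=w_i\sigma_i^4\le\one^\top M\one\le10N$, so $\hat s_i\ge1/N$. By \eqref{eq:spread}, $\hat s_i$ is a quadratic function whose gradient at $z$ has norm at most $4$ and whose Hessian has norm at most $3/t\le2$. On the ball of radius $1/(12N)$, its gradient therefore has norm at most $6$, and $\hat s_i\ge1/(2N)$.

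On this ball, $M$ and its first three derivatives are thus bounded by a polynomial in $N$, $m$, and $t$. The first three derivatives of a simple eigenvalue are fixed sums of products of the derivatives of $M$, the unit eigenvector, and the pseudoinverse of $\lambda I-M$. The pseudoinverse has norm at most $1/\eta=4N$. Since $\max\{\lambda-9,0\}^4$ is three times continuously differentiable in $\lambda$, the chain rule completes the proof.
\end{proof}

We finally implement the steps in the proof of Theorem~\ref{thm:steer}. Cleanups need only rational arithmetic, since the tests involve $\sigma_i^2$ and $t^2$. An integer basis of $W'$ is computed once per round. Evaluating $\Phi$ requires square roots and a largest eigenvalue, and can be done to polynomially many bits in polynomial time. By Lemma~\ref{lem:smooth}, finite differences then give its gradient and Hessian to any inverse-polynomial accuracy.

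Lemma~\ref{lem:curvature} provides a unit vector with $\Phi''\le-2\eta$, whereas \eqref{eq:direction} asks only for $\Phi''\le-\eta$ and allows $\Phi'$ to be slightly positive. It is therefore enough to compute an approximate least eigenvector of the Hessian restricted to $W'$, scale it to length about $0.9$, and choose its sign using the approximate gradient. We round its coefficients in the integer basis to dyadic numbers with a fixed polynomial number of bits, so that $h$ lies exactly in $W'$.

All steps with $\theta=\tau$ then add dyadic vectors with a common denominator. Each of the at most $N$ other steps multiplies the common denominator of $z$ by an integer with polynomially many bits. The encoding length of $z$ thus stays polynomial. The same accounting applies to Step~2 of Algorithm~1.

\end{document}
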